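\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.25cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newcommand{\acom}[2]{\{#1,#2\}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\rO}{{\rm O}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Heun--Racah algebras of the Painlev\'e VI superintegrable systems\\
from one factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marquette and Post showed by computer algebra that the fourth-order oscillator and Coulomb systems with a general Painlev\'e~VI angular potential have cubic symmetry algebras of Heun--Racah type. We give a short proof by hand that yields every structure constant and both Casimir values. The fourth-order integral is a three-term expression in a single second-order angular operator. On eigenfunctions of the separation operator, a linear combination of the integral and its commutator therefore factors into a radial and an angular operator, each of first order. Composing two such combinations and reducing modulo a quadratic gives the cubic relation and the Casimir value together. The proof applies to every solution of the angular equation, with no restriction on the parameters.
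\end{abstract}

\section{Introduction}
In two dimensions, superintegrability of a Hamiltonian $H$ means that $H$ belongs to an algebraically independent triple $H,X,Y$ of operators commuting with it. To use the two integrals in spectral problems one needs the polynomial relations among their commutators and the value of the Casimir operator \cite{MPW}. These are hard to obtain when $Y$ has high order and the potential is known only through a nonlinear differential equation.

Escobar-Ruiz, L\'opez Vieyra and Winternitz \cite{ELW} found two such systems with $Y$ of order four. Their potentials are
\[
\frac ar+\frac{T'(\theta)}{r^2}\qquad\text{and}\qquad \lambda r^2+\frac{T'(\theta)}{r^2},
\]
where in each case $T$ solves a fifth-order equation that integrates to the SD-I.a form \cite{CS} of Painlev\'e~VI. Marquette, Post and Ritter \cite{MPR} computed the oscillator algebra for a family of rational solutions. The general case is the main result of Marquette and Post \cite{MP}: for every $T$, both systems have an explicit cubic algebra, which is a specialization of the Heun--Racah algebra \cite{VZ,BCTVZ}. Their proof expands the relations in normal order in Maple and Mathematica and reduces each coefficient with the angular equation. For the Casimir this involves products of order ten.

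The closest alternative approach is that of Marquette and Parr \cite{MParr}. They construct ladder operators for the generic Painlev\'e~VI angular operator, with a norm polynomial of degree eight, and combine them with radial shifts into integrals and polynomial algebras. Their framework includes the fourth-order models, and they compute the Casimir of a representative oscillator model. Their ladders are found by solving a recursive system of differential equations for the coefficients of an ansatz, which has nine unknown functions at order four.

Our proof also passes through a ladder, and we do not claim its existence as new. The simplification is that there is no system to solve, because the integral, the ladder and its norm are all read off from
\[
M=\acom{A}{\cos\theta}-4\Sigma,\qquad F=k^2\cos\theta-2\Sigma-q_8/k^2 .
\]
Here $A=X-\frac14$ has eigenvalue $k(k-1)$, $\Sigma$ is the SD-I.a function and $q_8$ is one of its parameters. The integral is a combination of $M$, $[A,M]$ and $[A,[A,M]]$. The ladder is $-2F'\partial_\theta+F''+2kF$, and its norm is a quadratic expression in $F$ whose constancy takes one line to check. The cubic relation and the Casimir value then come from multiplying first-order operators.

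Several other ingredients are borrowed. Pairing radial with angular ladders, exploiting a reflection of the separation constant, and testing identities on separated solutions (Lemma~\ref{lem:test}) make up the recurrence method of Kalnins, Kress and Miller \cite{KKM}, which is also used in \cite{MPR}. Ladders are derived from double commutator relations in \cite{GLZ}. For P\"oschl--Teller potentials, operators like $M$ occur in the tridiagonalization of the hypergeometric operator \cite{GIVZ}. The radial factorization is the classical one for hydrogen \cite{IH}, and the quadratic expression in $F$ is of Gel'fand--Dikii type \cite{GD}. Related difference--differential Lax pairs for Painlev\'e~VI appear in \cite{Adler,OR}. We reach the oscillator by coupling-constant metamorphosis \cite{HGDR,PW}, which serves in \cite{MP} as a cross-check. Everything we use from these sources is proved below.

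Section~\ref{sec:notation} fixes the notation and Section~\ref{sec:angular} treats the angular operator. Sections~\ref{sec:Cint} and~\ref{sec:Calg} prove the Coulomb results, and Section~\ref{sec:osc} deduces those for the oscillator. Section~\ref{sec:compare} checks that our integrals are exactly the operators printed in \cite{MP}.

\section{The Coulomb model and notation}
\label{sec:notation}
We write $[R,S]=RS-SR$ and $\acom RS=RS+SR$, so that $\acom RS=2SR+[R,S]$. All statements are local and concern differential operators with smooth coefficients. We take $\hbar=1$. This loses nothing: the general case reduces to it on dividing the potentials, the constants $c_{ij}$ below and the second-order integrals by $\hbar^2$, and $Y,K_1,K_2$ by $\hbar^4$.

Put $D=\partial_\theta$, $s=\sin\theta$ and $c=\cos\theta$. The Coulomb Hamiltonian and its separation integral are
\begin{equation}
H=-\frac12\Bigl(\partial_r^2+\frac1r\partial_r\Bigr)+\frac ar+\frac{X}{2r^2},\qquad X=-D^2+2T'(\theta).
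\label{eq:H}
\end{equation}
The equation for $T$ contains two constants $c_{31},c_{32}$. Set
\begin{equation}
\begin{gathered}
t=T+2c_{31},\qquad \gamma=c_{32},\qquad \beta=\gamma+\tfrac38,\qquad \Sigma=\tfrac12st-\beta c,\\
V=2t'-\tfrac14,\qquad A=X-\tfrac14=-D^2+V .
\end{gathered}
\label{eq:notation}
\end{equation}

\paragraph{The angular equation and its constants.}
The fifth-order equation of \cite{ELW,MP} is
\begin{align}
0={}&-\tfrac12st^{(5)}-\tfrac52ct^{(4)}+(6+4\gamma)st'''+(8+12\gamma)ct''-(4+8\gamma)st'\nonumber\\
&+(2ct'''-6st''-4ct')t-12st'^2+24ct't''+6st't'''+6st''^2 .
\label{eq:fifth}
\end{align}
Its right-hand side is the derivative of
\begin{equation}
\cE_4=-\tfrac12st^{(4)}-2ct'''+4(1+\gamma)st''+4(1+2\gamma)ct'-4stt'+8ct'^2+6st't''+2ctt''.
\label{eq:E4}
\end{equation}
The parameters of the algebra are defined in \cite{MP} through integration constants, whose existence we reprove in Lemma~\ref{lem:quartic}. First, $K_1$ and $K_2$ are given by
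\begin{equation}
\cE_3+4K_1c=K_2+8c_{31}^2,\qquad
\cE_3=s^2t'''+2sct''-6s^2t'^2-4sctt'-\bigl[2+(4+8\gamma)s^2\bigr]t'+2t^2 .
\label{eq:third}
\end{equation}
Next,
\begin{equation}
q_7=\gamma+\frac5{16},\qquad q_8=-K_1,\qquad
q_9=\frac{32K_1-8K_2-3-64c_{31}^2-32\gamma-64\gamma^2}{64}.
\label{eq:q}
\end{equation}
Finally, with $x=(1-c)/2$ and $U=x\Sigma_x-\Sigma$, the constant $q_{10}$ is given, where $s\neq0$, by the SD-I.a equation
\begin{equation}
x^2(1-x)^2\Sigma_{xx}^2+4\Sigma_xU(U-\Sigma_x)+4q_7\Sigma_x^2+4q_8U+4q_9\Sigma_x+4q_{10}=0.
\label{eq:SD}
\end{equation}
We collect the four parameters in the polynomial
\begin{equation}
P(m)=m^4+4q_7m^3-(2q_8+4q_9)m^2+4q_{10}m+q_8^2,
\label{eq:P}
\end{equation}
which is $R_4(4m)/256$ in the notation of \cite{MP}.

\paragraph{Testing operator identities.}
The following lemma holds for any radial potential in place of $a/r$ in \eqref{eq:H}. No boundary conditions are imposed.

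\begin{lemma}[Separated solutions, after \cite{KKM}]
\label{lem:test}
Suppose that a differential operator $Z$ annihilates all common solutions of $H\Psi=E\Psi$ and $X\Psi=\mu\Psi$, for every $E$ and all but finitely many $\mu$. Then $Z=0$.
\end{lemma}
\begin{proof}
Up to lower-order terms, $D^2=-X$ and $\partial_r^2=r^{-2}X-2H$. By induction on the order, $Z$ is a finite sum $\sum z_{ijmn}(r,\theta)\,\partial_r^iD^jX^mH^n$ with $i,j\in\{0,1\}$. In a product solution $R(r)\psi(\theta)$, the values of $R,R',\psi,\psi'$ at a given point are arbitrary. Hence $\sum_{m,n}z_{ijmn}\mu^mE^n=0$ at that point for each $i,j$, and all the coefficients vanish.
\end{proof}

\section{Angular operator: quartic and factorization}
\label{sec:angular}
The nonlinear equation enters through the linear operator
\[
\cL f=-f^{(4)}+4Vf''+2V'f'.
\]
The derivatives of $\Sigma$ are
\begin{align*}
2\Sigma'&=st'+ct+2\beta s,& 2\Sigma'''&=st'''+3ct''-3st'-ct-2\beta s,\\
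2\Sigma''&=st''+2ct'-st+2\beta c,& 2\Sigma^{(4)}&=st^{(4)}+4ct'''-6st''-4ct'+st-2\beta c .
\end{align*}
Since $4V=8t'-1$ and $2V'=4t''$, substitution gives, for any function $T$,
\begin{equation}
\cL c=-8ct'-4st''=-8(\Sigma''+\Sigma),\qquad \cL\Sigma=\cE_4 .
\label{eq:basic}
\end{equation}

\begin{lemma}[Angular quartic]
\label{lem:quartic}
Let $T$ solve \eqref{eq:fifth}. Then \eqref{eq:third}--\eqref{eq:SD} hold with unique constants $K_1,K_2,q_{10}$, and $\cE_4=2q_8$. For every $m\ne0$ the function $F=mc-2\Sigma-q_8/m$ satisfies
\begin{equation}
m^2(F^2+F'^2)-\frac m4\bigl(F''^2-2F'F'''+4VF'^2\bigr)=P(m).
\label{eq:quartic}
\end{equation}
\end{lemma}
\begin{proof}
Let $q$ be the constant $\cE_4/2$, and define $F$ with $q$ in place of $q_8$. The derivative of the left-hand side of \eqref{eq:quartic} is
\[
\frac m2F'\bigl[4m(F''+F)-\cL F\bigr].
\]
It vanishes, because by \eqref{eq:basic} both $4m(F''+F)$ and $\cL F$ equal $-8m(\Sigma''+\Sigma)-4q$. The left-hand side is therefore a polynomial $m^4+p_3m^3+p_2m^2+p_1m+q^2$ with constant coefficients.

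It remains to match these constants with those of Section~\ref{sec:notation}. With $G=mc-2\Sigma$ we have
\begin{equation}
m^3+p_3m^2+p_2m+p_1=m(G^2+G'^2)-2qG-\tfrac14\bigl(G''^2-2G'G'''+4VG'^2\bigr)
\label{eq:G}
\end{equation}
for all $m$. The coefficients of $m^2$ and $m$ are
\begin{align*}
p_3&=4(s\Sigma'-c\Sigma)-\tfrac14(1+8s^2t')=4\beta-\tfrac14=4q_7,\\
p_2&=4(\Sigma^2+\Sigma'^2)+(s\Sigma'''-c\Sigma'')-8st'\Sigma'-2qc
=\tfrac12\cE_3+4\beta^2-\beta-2qc .
\end{align*}
In the second line we used
\begin{align*}
4(\Sigma^2+\Sigma'^2)&=t^2+2sctt'+s^2t'^2+4\beta s^2t'+4\beta^2,\\
s\Sigma'''-c\Sigma''&=\tfrac12s^2t'''+sct''-(1+\tfrac12s^2)t'-\beta .
\end{align*}
Thus \eqref{eq:third} holds with $K_1=-q$ and $K_2+8c_{31}^2=2p_2-8\beta^2+2\beta$. These values are unique since $1$ and $c$ are linearly independent. By \eqref{eq:q} they amount to $q=q_8$ and $p_2=-2q_8-4q_9$.

Now fix a point where $s\neq0$. As $G'=-s(m+\Sigma_x)$, the choice $m=-\Sigma_x$ gives, at this point,
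\[
G=2U-\Sigma_x,\qquad G'=0,\qquad G''=-2x(1-x)\Sigma_{xx}.
\]
Then \eqref{eq:G} becomes \eqref{eq:SD} with $4q_{10}=p_1$.
\end{proof}

\paragraph{A second-order partner of $A$.}
Define
\begin{equation}
M=\acom Ac-4\Sigma,\qquad N=[A,M],\qquad \cR(Z)=[A,[A,Z]]-2\acom AZ .
\label{eq:M}
\end{equation}
For a function $f$ one has $[A,f]=-2f'D-f''$ and
\[
[A,[A,f]]=4f''D^2+4f'''D+f^{(4)}+2V'f'=\cL f-2\acom A{f''}.
\]
By \eqref{eq:basic}, therefore,
\begin{equation}
\cR(c)=-8(\Sigma''+\Sigma),\qquad \cR(\Sigma)=\cE_4-2\acom A{\Sigma''+\Sigma}.
\label{eq:Rc}
\end{equation}
The map $\cR$ commutes with left and right multiplication by $A$, so $\cR(M)=\acom A{\cR(c)}-4\cR(\Sigma)$. The anticommutators cancel, leaving
\begin{equation}
\cR(M)=-4\cE_4,\qquad\text{that is,}\qquad [A,N]=4MA+2N-4\cE_4 .
\label{eq:RM}
\end{equation}
We also need $M$ and $N$ with $A$ on the right. From $M=2cA+[A,c]-4\Sigma$ and $[A,[A,c]]=2M-8\Sigma''$, which is the first identity in \eqref{eq:Rc}, we get
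\begin{equation}
M=2cA+2sD+c-4\Sigma,\qquad \tfrac12N-M=(2sD+c)A+4\Sigma'D-2\Sigma''.
\label{eq:MN}
\end{equation}

\paragraph{The ladder.}
Let $\cV_k$ be the space of functions $\Psi(r,\theta)$ with $A\Psi=k(k-1)\Psi$. Note that $\cV_k=\cV_{1-k}$, and hence $\cV_{k+1}=\cV_{-k}$. For $k\ne0$ put
\[
j_k=\tfrac12N+(k-1)M-\frac{2q_8}k .
\]

\begin{lemma}[Angular factorization]
\label{lem:ladder}
If $T$ solves \eqref{eq:fifth}, then $j_k$ maps $\cV_k$ into $\cV_{-k}$, and $j_{-k}j_k=-4P(k^2)/k^2$ on $\cV_k$.
\end{lemma}
\begin{proof}
By \eqref{eq:RM}, $[A,j_k]=kN+2MA-4q_8$, and this equals $2kj_k$ on $\cV_k$. So $j_k$ raises the eigenvalue of $A$ from $k(k-1)$ to $k(k+1)$.

Take $F$ as in Lemma~\ref{lem:quartic} with $m=k^2$. Replacing $A$ by $k^2-k$ in \eqref{eq:MN} shows that on $\cV_k$
\[
j_k=(2k^2s+4\Sigma')D+(2k^3-k^2)c-2\Sigma''-4k\Sigma-\frac{2q_8}k=-2F'D+F''+2kF .
\]
The same function $F$ serves for $j_{-k}$ on $\cV_{-k}$. Now
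\[
(-2F'D+F''-2kF)(-2F'D+F''+2kF)=4F'^2(D^2-k)+F''^2-2F'F'''-4k^2F^2 .
\]
On $\cV_k$ we have $D^2-k=V-k^2$, and \eqref{eq:quartic} finishes the proof.
\end{proof}

\section{Coulomb branch: the fourth-order integral}
\label{sec:Cint}
Let $\Pi=\partial_r+\frac1{2r}$, so that
\[
H=-\frac12\Pi^2+\frac A{2r^2}+\frac ar .
\]
The fourth-order integral is
\begin{equation}
Y=aM-\frac12N\Pi+\frac1{4r}[A,N].
\label{eq:Y}
\end{equation}
Section~\ref{sec:compare} expands it into the form given in \cite{MP}.

\begin{theorem}[Coulomb integral]
\label{thm:Cint}
The operator $Y$ is formally symmetric for the measure $r\,dr\,d\theta$. It commutes with $H$ exactly when $T$ solves \eqref{eq:fifth}.
\end{theorem}
\begin{proof}
The operators $M$ and $[A,N]$ are symmetric, while $N$ and $\Pi$ are skew-symmetric and commute. This proves the first claim. With $N_2=[A,N]$,
\begin{gather*}
[H,M]=\frac N{2r^2},\qquad
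[H,N\Pi]=\frac{N_2}{2r^2}\Pi+\frac{NA}{r^3}+\frac{aN}{r^2},\\
\Bigl[H,\frac{N_2}r\Bigr]=\frac{N_2}{r^2}\Pi-\frac{N_2}{r^3}+\frac{[A,N_2]}{2r^3}.
\end{gather*}
The terms in $r^{-2}$ cancel in $[H,Y]$, and \eqref{eq:RM} gives
\[
[H,Y]=\frac{[A,N_2]-2N_2-4NA}{8r^3}=\frac{[A,-4\cE_4]}{8r^3}=\frac1{2r^3}\acom{\cE_4'}D .\qedhere
\]
\end{proof}

\section{Coulomb branch: cubic algebra and Casimir}
\label{sec:Calg}
Set $B=Y$ and $C=[A,B]$. With $\Delta=1+4q_7-2q_8-4q_9$, the structure constants are contained in four polynomials:
\begin{align*}
u_0(z)&=z^3+(3+4q_7)z^2+\Delta z,\\
u_1(z)&=3z^2+(4+8q_7)z+\Delta,\\
v_0(z)&=z^4+(6+4q_7)z^3+(5+12q_7-2q_8-4q_9)z^2+(\Delta+4q_{10})z,\\
v_1(z)&=4z^3+(10+12q_7)z^2+(6+16q_7-4q_8-8q_9)z+\Delta+4q_{10}.
\end{align*}
They arise as remainders of $P$. Indeed, if $k^2=z+k$, then
\begin{align*}
k^4&=z(1+z)+(1+2z)k,\\
k^6&=z(1+3z+z^2)+(1+4z+3z^2)k,\\
k^8&=z(1+5z+6z^2+z^3)+(1+6z+10z^2+4z^3)k,
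\end{align*}
and hence
\begin{equation}
\frac{P(k^2)-q_8^2}{k^2}=4q_{10}+u_0(z)+ku_1(z),\qquad P(k^2)=q_8^2+v_0(z)+kv_1(z).
\label{eq:remainder}
\end{equation}
In this notation the Casimir operator of \cite{MP} is
\[
\cK=C^2-2\acom A{B^2}+4B^2+16aq_8B+16a^2u_0(A)+32Hv_0(A).
\]

\begin{theorem}[Coulomb algebra and Casimir value]
\label{thm:Calg}
For every solution $T$ of \eqref{eq:fifth},
\begin{align}
[A,C]&=2\acom AB-8aq_8,\label{eq:AC}\\
[B,C]&=-2B^2+8a^2u_1(A)+16Hv_1(A),\label{eq:BC}\\
\cK&=-32q_8^2H-64a^2q_{10}.\label{eq:K}
\end{align}
\end{theorem}
\begin{proof}
Introduce the radial operator and the derivation
\[
\ell(k)=a-k\Pi+\frac{k^2}r,\qquad \delta Z=\tfrac12[A,Z].
\]
Then \eqref{eq:Y} says that $B=\ell(\delta)M$. The map $\ell(\delta)$ commutes with $\delta$ and $\cR$, and it multiplies constants by $a$. Applying it to $\cR(M)=-8q_8$ gives \eqref{eq:AC}. Applying it to $j_k$ gives the operator
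\begin{equation}
J_k=\ell(\delta)j_k=\bigl(\tfrac12C-B\bigr)+\Bigl(kB-\frac{2aq_8}k\Bigr).
\label{eq:J}
\end{equation}
We compute $J_{-k}J_k$ on $\cV_k$ in two ways.

For $\Psi\in\cV_k$, Lemma~\ref{lem:ladder} gives
\[
(\delta^nj_k)\Psi=2^{-n}\bigl(A-k(k-1)\bigr)^nj_k\Psi=k^nj_k\Psi .
\]
So $J_k=\ell(k)j_k$ on $\cV_k$, and $J_k$ maps $\cV_k$ into $\cV_{-k}$. Moreover, on $\cV_k$,
\[
\ell(-k)\ell(k)=\Bigl(a+\frac{k^2}r\Bigr)^2-k^2\Pi^2-\frac{k^3}{r^2}=a^2+2k^2H .
\]
Radial and angular operators commute, so Lemma~\ref{lem:ladder} yields
\begin{equation}
J_{-k}J_k=-\frac4{k^2}\,(a^2+2k^2H)\,P(k^2)\qquad\text{on }\cV_k.
\label{eq:JJ}
\end{equation}

On the other hand, multiplying out \eqref{eq:J} gives
\[
4J_{-k}J_k=(C-2B)^2-4k^2B^2-2k[B,C]+16aq_8B-\frac{16a^2q_8^2}{k^2}.
\]
On $\cV_k$ we may replace $k^2B^2$ by $B^2A+kB^2$. Since $\acom BC=[A,B^2]$, we also have
\[
(C-2B)^2-4B^2A=C^2-2\acom A{B^2}+4B^2 .
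\]
Comparing with \eqref{eq:JJ} and using \eqref{eq:remainder} with $z=A$, we find that
\[
\bigl(\cK+32q_8^2H+64a^2q_{10}\bigr)-2k\bigl([B,C]+2B^2-8a^2u_1(A)-16Hv_1(A)\bigr)
\]
annihilates $\cV_k$ for every $k\neq0$. The two operators in parentheses do not depend on $k$. As $\cV_k=\cV_{1-k}$, each of them annihilates $\cV_k$ whenever $k\notin\{0,\frac12,1\}$. Both are zero by Lemma~\ref{lem:test}, which proves \eqref{eq:BC} and \eqref{eq:K}.
\end{proof}

\paragraph{Structure function.}
For $k\notin\{0,\frac12,1\}$, equation \eqref{eq:J} gives
\[
B=\frac{J_k-J_{1-k}}{2k-1}+\frac{2aq_8}{k(k-1)},
\]
so $B$ maps $\cV_k$ into $\cV_{k+1}+\cV_k+\cV_{k-1}$. For generic $k$, the component $\cV_k\to\cV_{k+1}$ followed by the component $\cV_{k+1}\to\cV_k$ is
\[
-\frac{J_{-k}J_k}{4k^2-1}=\frac{4(a^2+2k^2H)P(k^2)}{k^2(4k^2-1)}.
\]
This is the transition product of \cite{MP}, with their $\xi=2k$. There it is deduced from the algebra and the Casimir value, whereas here both are deduced from it.

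\section{Oscillator branch: cubic algebra and Heun--Racah structure}
\label{sec:osc}
Let $(\varrho,\varphi)$ be polar coordinates in the oscillator plane, and let
\[
H_\rO=-\frac12\Bigl(\partial_\varrho^2+\frac1\varrho\partial_\varrho\Bigr)+\lambda\varrho^2+\frac{X_\rO}{2\varrho^2},
\qquad X_\rO=-\partial_\varphi^2+2\tau_1,
\]
where $\tau_j=\partial_\varphi^j\tau$. With $s=\sin2\varphi$ and $c=\cos2\varphi$, the equation imposed on $\tau(\varphi)$ in \cite{ELW,MP} is
\begin{align}
0={}&\tfrac14s\tau_5+\tfrac52c\tau_4-10s\tau_3-20c\tau_2+16s\tau_1
+c_{12}\bigl(\tfrac12s\tau_3+3c\tau_2-4s\tau_1\bigr)\nonumber\\
&+(16c\tau_1+12s\tau_2-2c\tau_3)\bigl(\tau-\tfrac14c_{11}\bigr)
+24s\tau_1^2-24c\tau_1\tau_2-3s\tau_1\tau_3-3s\tau_2^2 .
\label{eq:fifthO}
\end{align}

\paragraph{Change of variables.}
As in \cite{MP}, put
\begin{equation}
r=\varrho^2,\qquad\theta=2\varphi,\qquad \tau(\varphi)=2T(\theta),\qquad c_{11}=-16c_{31},\qquad c_{12}=-4-16\gamma .
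\label{eq:LC}
\end{equation}
Then $\tau-\frac14c_{11}=2t$ and $\tau_j=2^{j+1}t^{(j)}$ for $j\ge1$, so \eqref{eq:fifthO} is $-32$ times \eqref{eq:fifth}. The oscillator integration constants of \cite{MP} are defined by $16\cE_3-\frac12c_{11}^2=K_1^\rO c-8K_2^\rO$, whence $K_1^\rO=-64K_1$ and $K_2^\rO=-2K_2$. Thus \eqref{eq:q} becomes their oscillator parameter map
\[
q_7=\frac{1-c_{12}}{16},\qquad q_8=\frac{K_1^\rO}{64},\qquad
q_9=-\frac{2K_1^\rO-16K_2^\rO+c_{11}^2+c_{12}^2-4}{256},
\]
while $x$, $\Sigma$ and $q_{10}$ are the same for both systems.

The oscillator generators are $A_\rO=X_\rO-1=4A$, the fourth-order operator
\begin{equation}
B_\rO=4\acom M{H_\rO}+\frac8\varrho N\partial_\varrho-\frac8{\varrho^2}[A,N],
\label{eq:BO}
\end{equation}
and $C_\rO=[A_\rO,B_\rO]$. The Casimir operator is
\[
\cK_\rO=C_\rO^2-8\acom{A_\rO}{B_\rO^2}+64B_\rO^2+2048q_8H_\rO B_\rO
+16384H_\rO^2\,u_0(A_\rO/4)-131072\lambda\,v_0(A_\rO/4).
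\]

\begin{theorem}[Oscillator integral, algebra and Casimir value]
\label{thm:O}
For every solution of \eqref{eq:fifthO}, the operator $B_\rO$ is formally symmetric for $\varrho\,d\varrho\,d\varphi$ and commutes with $H_\rO$. Moreover,
\begin{align}
[A_\rO,C_\rO]&=8\acom{A_\rO}{B_\rO}-1024q_8H_\rO,\label{eq:ACO}\\
[B_\rO,C_\rO]&=-8B_\rO^2+2048H_\rO^2\,u_1(A_\rO/4)-16384\lambda\,v_1(A_\rO/4),\label{eq:BCO}\\
\cK_\rO&=-65536q_{10}H_\rO^2+131072\lambda q_8^2 .\label{eq:KO}
\end{align}
\end{theorem}
\begin{proof}
Symmetry is visible in \eqref{eq:BO}, since $N$ and $\varrho^{-1}\partial_\varrho$ are skew-symmetric and commute. Let $a$ be arbitrary. From \eqref{eq:LC}, together with $[H_\rO,M]=2N/\varrho^2$ and $2\Pi=\varrho^{-1}\partial_\varrho+\varrho^{-2}$, we obtain
\[
H_\rO+4a=r(4H+\lambda),\qquad B_\rO=-32B+8M(H_\rO+4a).
\]
By the first identity, the solutions of $H_\rO\Psi=-4a\Psi$ are those of $H\Psi=-\frac14\lambda\Psi$. This space is preserved by $A$, and by $B$ in view of Theorem~\ref{thm:Cint}. On it, therefore,
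\[
A_\rO=4A,\qquad B_\rO=-32B,\qquad C_\rO=-128C,\qquad a=-\tfrac14H_\rO,\qquad H=-\tfrac14\lambda .
\]
It follows that $[H_\rO,B_\rO]$ vanishes there, and that \eqref{eq:ACO}--\eqref{eq:KO} reduce there to \eqref{eq:AC}--\eqref{eq:K} multiplied by $-512$, $4096$ and $16384$, respectively. The oscillator identities do not contain $a$, and they hold on every eigenspace of $H_\rO$. Lemma~\ref{lem:test} for the pair $H_\rO,X_\rO$ completes the proof.
\end{proof}

Written out, \eqref{eq:BCO} is $[B_\rO,C_\rO]=-8B_\rO^2+\mathfrak gA_\rO^3+\mathfrak hA_\rO^2+\mathfrak iA_\rO+\mathfrak j$, with the coefficients stated in \cite{MP}:
\begin{align*}
\mathfrak g&=-1024\lambda,\\
\mathfrak h&=384H_\rO^2-1024\lambda(10+12q_7),\\
\mathfrak i&=2048(1+2q_7)H_\rO^2-1024\lambda(24+64q_7-16q_8-32q_9),\\
\mathfrak j&=2048\Delta H_\rO^2-16384\lambda(\Delta+4q_{10}).
\end{align*}

\paragraph{Heun--Racah parameters.}
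The Heun--Racah algebra \cite{VZ} is defined by
\begin{align*}
[\mathsf Y,[\mathsf Y,\mathsf W]]&=g_1\mathsf Y^2+g_2\acom{\mathsf Y}{\mathsf W}+g_3\mathsf Y+g_4\mathsf W+g_5,\\
[\mathsf W,[\mathsf W,\mathsf Y]]&=e_1\mathsf Y^2+e_2\mathsf Y^3+g_2\mathsf W^2+g_1\acom{\mathsf Y}{\mathsf W}+g_3\mathsf W+g_6\mathsf Y+g_7 .
\end{align*}

\begin{theorem}[Heun--Racah form]
The pairs $(\mathsf Y,\mathsf W)=(A_\rO,B_\rO)$ and $(A,B)$ satisfy these relations with $g_1=g_3=g_4=0$. For the oscillator,
\[
g_2=8,\qquad g_5=-1024q_8H_\rO,\qquad (e_2,e_1,g_6,g_7)=-(\mathfrak g,\mathfrak h,\mathfrak i,\mathfrak j).
\]
For the Coulomb system,
\[
g_2=2,\qquad g_5=-8aq_8,\qquad e_2z^3+e_1z^2+g_6z+g_7=-8a^2u_1(z)-16Hv_1(z).
\]
All the coefficients are central, and they are scalars at fixed energy.
\end{theorem}
\begin{proof}
Since $[B,[B,A]]=-[B,C]$, and likewise for the oscillator, this restates \eqref{eq:AC}, \eqref{eq:BC}, \eqref{eq:ACO} and \eqref{eq:BCO}. Centrality follows from Theorems~\ref{thm:Cint} and~\ref{thm:O}.
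\end{proof}

\section{Comparison with the normal-ordered integrals}
\label{sec:compare}
The proofs above did not need the coefficients of $Y$ and $B_\rO$. We list them to identify these operators with those of \cite{MP}. In this section $T$ is arbitrary. Inserting $A=-D^2+2t'-\frac14$ in \eqref{eq:MN} gives
\begin{align*}
M={}&-2cD^2+2sD+M_0,\qquad M_0=(4t'+4\gamma+2)c-2st,\\
N={}&-4sD^3-6cD^2+\bigl[(12t'+8\gamma+6)s+4ct\bigr]D+(6t''-2t)s+(8t'+4\gamma+2)c,\\
MA={}&2cD^4-2sD^3+\bigl[2st-(8t'+4\gamma+\tfrac32)c\bigr]D^2+\bigl[(4t'-\tfrac12)s-8ct''\bigr]D\\
&-4ct'''+4st''+(2t'-\tfrac14)M_0 .
\end{align*}
By \eqref{eq:RM}, everything else is a linear combination of these three operators and $\cE_4$.

\paragraph{Coulomb integral.}
We have $Y=aM-\frac12N\partial_r+r^{-1}\bigl(MA+\frac14N-\cE_4\bigr)$, where
\begin{align*}
MA+\tfrac14N-\cE_4={}&2cD^4-3sD^3+\bigl[2st-(8t'+4\gamma+3)c\bigr]D^2\\
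&+\bigl[(7t'+2\gamma+1)s+(t-8t'')c\bigr]D\\
&+\tfrac12\bigl(t^{(4)}+3t''-12t't''-8\gamma t''\bigr)s-(2t'''-t'+2tt'')c .
\end{align*}
With $t=T+2c_{31}$ and $\gamma=c_{32}$, this is the normal-ordered operator $Y_{\rm C}$ of \cite[Section~6]{MP}.

\paragraph{Oscillator integral.}
Equation \eqref{eq:BO} gives
$B_\rO=\mathcal U_2\partial_\varrho^2+\varrho^{-1}\mathcal U_1\partial_\varrho+\varrho^{-2}\mathcal U_0+\lambda\varrho^2\mathcal U_\lambda$,
where $\mathcal U_2=-4M$, $\mathcal U_\lambda=8M$ and
\begin{align*}
\mathcal U_1={}&8N-4M\\
={}&-32sD^3-40cD^2+8\bigl[(12t'+8\gamma+5)s+4ct\bigr]D+8\bigl[(6t''-t)s+(6t'+2\gamma+1)c\bigr],\\
\mathcal U_0={}&4M-8N-16MA+32\cE_4\\
={}&-32cD^4+64sD^3+32\bigl[(4t'+2\gamma+2)c-st\bigr]D^2+32\bigl[(4t''-t)c-(5t'+2\gamma+1)s\bigr]D\\
&+16\bigl[(1+8\gamma)t''-t^{(4)}-4tt'+12t't''\bigr]s+32\bigl[(1+4\gamma)t'+4t'^2+2tt''\bigr]c .
\end{align*}
Under \eqref{eq:LC}, with $D=\frac12\partial_\varphi$, these are the four operators of the same names in \cite[Section~3]{MP}.

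\section{Conclusion}
The two cubic algebras of \cite{MP}, their Heun--Racah form and their Casimir values follow from the double commutator relation \eqref{eq:RM} and the factorization \eqref{eq:JJ}. Both come from the pair of scalar identities \eqref{eq:basic}. The structure constants are the coefficients of a remainder modulo $k^2-k-A$. Only the auxiliary variable $k$ was ever taken generic, so special and resonant Painlev\'e parameters need no separate treatment.

We have not revisited the classification of finite-dimensional unitary modules in \cite{MP}, which starts from the relations and Casimir values proved here, or their comparison with the classical Poisson algebras. Our argument is local, and it does not decide which modules occur for a given self-adjoint realization of the angular operator.

\begin{thebibliography}{99}
\bibitem{MPW}
W.~Miller Jr, S.~Post and P.~Winternitz,
Classical and quantum superintegrability with applications,
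\emph{J. Phys. A: Math. Theor.} \textbf{46} 423001 (2013).

\bibitem{ELW}
A.~M.~Escobar-Ruiz, J.~C.~L\'opez Vieyra and P.~Winternitz,
Fourth order superintegrable systems separating in polar coordinates. I. Exotic potentials,
\emph{J. Phys. A: Math. Theor.} \textbf{50} 495206 (2017).

\bibitem{CS}
C.~M.~Cosgrove and G.~Scoufis,
Painlev\'e classification of a class of differential equations of the second order and second degree,
\emph{Stud. Appl. Math.} \textbf{88} 25--87 (1993).

\bibitem{MPR}
I.~Marquette, S.~Post and L.~Ritter,
A family of fourth-order superintegrable systems with rational potentials related to Painlev\'e VI,
\emph{J. Phys. A: Math. Theor.} \textbf{55} 155201 (2022).

\bibitem{MP}
I.~Marquette and S.~Post,
Painlev\'e VI superintegrability and Heun--Racah algebras,
arXiv:2611.00322 (2026).

\bibitem{VZ}
L.~Vinet and A.~Zhedanov,
The Heun operator of Hahn-type,
\emph{Proc. Amer. Math. Soc.} \textbf{147} 2987--2998 (2019).

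\bibitem{BCTVZ}
G.~Bergeron, N.~Cramp\'e, S.~Tsujimoto, L.~Vinet and A.~Zhedanov,
The Heun--Racah and Heun--Bannai--Ito algebras,
\emph{J. Math. Phys.} \textbf{61} 081701 (2020).

\bibitem{MParr}
I.~Marquette and A.~J.~L.~Parr,
Generalized ladder operators and construction of families of superintegrable systems with Painlev\'e VI,
arXiv:2611.17117 (2026).

\bibitem{KKM}
E.~G.~Kalnins, J.~M.~Kress and W.~Miller Jr,
A recurrence relation approach to higher order quantum superintegrability,
\emph{SIGMA} \textbf{7} 031 (2011).

\bibitem{GLZ}
Ya.~I.~Granovskii, I.~M.~Lutzenko and A.~S.~Zhedanov,
Mutual integrability, quadratic algebras, and dynamical symmetry,
\emph{Ann. Phys.} \textbf{217} 1--20 (1992).

\bibitem{GIVZ}
V.~X.~Genest, M.~E.~H.~Ismail, L.~Vinet and A.~Zhedanov,
Tridiagonalization of the hypergeometric operator and the Racah--Wilson algebra,
\emph{Proc. Amer. Math. Soc.} \textbf{144} 4441--4454 (2016).

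\bibitem{IH}
L.~Infeld and T.~E.~Hull,
The factorization method,
\emph{Rev. Mod. Phys.} \textbf{23} 21--68 (1951).

\bibitem{GD}
I.~M.~Gel'fand and L.~A.~Dikii,
Asymptotic behaviour of the resolvent of Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations,
\emph{Russian Math. Surveys} \textbf{30}(5) 77--113 (1975).

\bibitem{Adler}
V.~E.~Adler,
Nonlinear chains and Painlev\'e equations,
\emph{Physica D} \textbf{73} 335--351 (1994).

\bibitem{OR}
C.~M.~Ormerod and E.~M.~Rains,
A symmetric difference-differential Lax pair for Painlev\'e VI,
arXiv:1603.04393 (2016).

\bibitem{HGDR}
J.~Hietarinta, B.~Grammaticos, B.~Dorizzi and A.~Ramani,
Coupling-constant metamorphosis and duality between integrable Hamiltonian systems,
\emph{Phys. Rev. Lett.} \textbf{53} 1707--1710 (1984).

\bibitem{PW}
S.~Post and P.~Winternitz,
An infinite family of superintegrable deformations of the Coulomb potential,
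\emph{J. Phys. A: Math. Theor.} \textbf{43} 222001 (2010).
\end{thebibliography}
\end{document}
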